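\documentclass[final,leqno]{siamltex}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Harnack inequalities and Gaussian bounds for weakly coupled systems, uniformly in the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Moser's Harnack inequality and Aronson's Gaussian bounds for cooperative systems in divergence form whose coupling is \emph{balanced}, for instance symmetric. The constants depend only on the dimension, the ellipticity and the number of equations. No quantitative upper bound, lower bound or irreducibility is required of the coupling. The Harnack inequality holds for the sum of the components, and the Gaussian lower bound holds along a permutation of the regimes. We also obtain a sharp Liouville theorem, and show that the Harnack inequality can fail for rates that are only approximately balanced or that depend on time.
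\end{abstract}

\pagestyle{myheadings} \thispagestyle{plain}
\markboth{Weakly coupled systems}{Harnack inequalities uniform in the coupling}

\section{Introduction}

This paper develops Harnack inequalities and heat kernel bounds for regime switching diffusions that are \emph{uniform in the switching rates}. The generator of such a diffusion is the weakly coupled operator
\begin{equation}\label{L}
(Lu)^i=\mathrm{div}(A^i(x)\nabla u^i)+\sum_{k\in I}q^{ik}(x)(u^k-u^i),\quad i\in I:=\{1,\dots,m\},
\end{equation}
where the matrices $A^i$ are measurable and uniformly elliptic, and $q^{ik}\geq0$ is the rate of switching from regime $i$ to regime $k$.

We begin with a single regime. Nonnegative solutions of $Lu=0$ and of $\partial_tu=Lu$ then satisfy the Harnack inequalities of \cite{Moser1,Moser2}, and the heat kernel satisfies the two-sided Gaussian bounds of \cite{Aronson}. These estimates hold at all scales with the same constants.

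For several regimes, Harnack inequalities have been proved in \cite{CZ,AGM,BS} for elliptic systems, in \cite{FP} for parabolic systems, and recently in \cite{CM} for nonlocal systems. In these works the constant, or the admissible radius, depends on the size of the coupling. A dilation by $r$ multiplies $q^{ik}$ by $r^2$, so the estimates degenerate both at large scales and under fast switching. This leaves the question whether any form of the Harnack inequality holds independently of the coupling.

We answer the question for \emph{balanced} rates, that is,
\begin{equation}\label{balance}
\sum_{k\in I}q^{ik}(x)=\sum_{k\in I}q^{ki}(x),\quad i\in I.
\end{equation}
This is the condition under which the coupling conserves total mass. If all the $A^i$ coincide, the sum of the components solves a scalar equation and Moser's theorem applies to it. If they differ, the usual route through H\"older estimates is closed: the sum has no uniform modulus of continuity, even for constant $A^i$ (see Remark \ref{rem_holder}).

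Our first contribution is a lower bound on the decay of supersolutions (Theorem \ref{thm_decay}). If a source acts on $j$ regimes near a point, then at least $j$ components decay no faster than $|x|^{2-d}$. The proof compares all the components with a single sequence of scalar levels. Test functions built from these levels give the coupling term a sign, whatever its size.

The second contribution concerns the heat kernel $p_t^{ik}(x,y)$ (Theorem \ref{thm_kernel}). For each $(t,x,y)$, we find a permutation $\sigma$ of $I$ such that
\[
p_t^{i\sigma(i)}(x,y)\geq c\,t^{-d/2}e^{-C|x-y|^2/t},\quad i\in I.
\]
Consequently, the position of the switching diffusion obeys Aronson's two-sided bounds from every initial regime, with constants independent of the rates.

The third contribution is the elliptic and parabolic Harnack inequality for $\sum_iu^i$, together with a weak Harnack inequality for the $j$-th largest component, for every $j$ (Theorem \ref{thm_harnack}). It yields a componentwise Harnack inequality for irreducible systems that needs no upper bound on the rates. It also shows that the bounded entire solutions form a space of dimension at most $m$.

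Finally, we show that (\ref{balance}) cannot be relaxed to $K^{-1}q^{ki}\leq q^{ik}\leq Kq^{ki}$ for any $K>1$. We also show that, unlike in the scalar theory, the coefficients cannot be allowed to depend on time.

We now discuss other related work. The results of \cite{AGM,BS,FP} treat nondivergence operators and unbalanced coupling, and they are not contained in ours. Gaussian \emph{upper} bounds for vector-valued Schr\"odinger operators appear in \cite{MR,Ouhabaz2}. Our upper bound follows from the method of \cite{Davies,FS}, and we claim no novelty for it. Two-sided exponential estimates for fundamental matrices are proved in \cite{DI} under quantitative hypotheses on the matrix potential. Large symmetric rates act as a gluing of $m$ copies of $\mathbb R^d$. Heat kernels on glued spaces are estimated in \cite{GS,DS} under geometric hypotheses on the gluing set. We obtain less information on individual entries of the kernel, but need no such hypothesis. The idea of sorting the components and exploiting balance across each cut comes from the theory of consensus dynamics \cite{HT,TN}, where there is no space variable.

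Section 2 proves the decay estimate, and Section 3 derives the heat kernel bounds from it. Section 4 contains the Harnack inequalities and the Liouville theorem. Section 5 gives the counterexamples, and Section 6 lists some remaining questions. The standard proof of the Gaussian upper bound is placed in the appendix.

\section{Supersolutions of balanced systems}

We write $B_r$ for the open ball of radius $r$ centred at $0\in\mathbb R^d$, and $\chi$ for indicator functions. Inequalities between vectors are componentwise. For $S\subset I$, the vector $\mathbf 1_S$ has entries $1$ on $S$ and $0$ elsewhere. The entries of $u\in\mathbb R^m$, sorted decreasingly, are denoted by
\[
u_{(1)}\geq u_{(2)}\geq\dots\geq u_{(m)}.
\]
If $u\in H^1_{loc}$, then $u_{(j)}\in H^1_{loc}$, and at almost every point $(u_{(j)},\nabla u_{(j)})=(u^i,\nabla u^i)$ for some $i$.

\begin{assumption}\label{ass_A}
The real matrices $A^i(x)$ are measurable, not necessarily symmetric, and for some $\Lambda\geq1$,
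\[
\xi\cdot A^i(x)\xi\geq\Lambda^{-1}|\xi|^2,\qquad |A^i(x)\xi|\leq\Lambda|\xi|,\qquad x,\xi\in\mathbb R^d.
\]
\end{assumption}

\begin{assumption}\label{ass_q}
The rates $q^{ik}(x)\geq0$ are measurable and locally bounded, $q^{ii}=0$, and (\ref{balance}) holds at every point.
\end{assumption}

Both assumptions are in force in Sections 2--4. Local boundedness serves only to define solutions. The constants $c,C>0$ depend only on $(d,m,\Lambda)$. A subscript $\theta$ indicates further dependence on a parameter $\theta$. Set
\[
J_x(u,v):=\sum_{i,k}q^{ik}(x)(u^i-u^k)v^i,\qquad
\mathcal E(u,v):=\sum_i\int A^i\nabla u^i\cdot\nabla v^i+\int J_x(u,v).
\]
The inequality $-Lw\geq f$ means that $\mathcal E(w,v)\geq\int f\cdot v$ for all compactly supported $v\geq0$ in $H^1$. The assumptions are invariant under translations and dilations. By (\ref{balance}), the adjoint $L^*$ also has the form (\ref{L}), with the transposed matrices and the rates $q^{ki}$.

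The following estimate is the basis of the paper.

\begin{theorem}\label{thm_decay}
Let $d\geq3$, $\emptyset\neq S\subset I$ and $\delta\in\{1,\frac12,\frac14,\dots\}$. Suppose that $w\in H^1_{loc}(B_2;\mathbb R^m)$ is nonnegative and
\begin{equation}\label{source}
-Lw\geq\delta^{-d}\chi_{B_\delta}\mathbf 1_S\quad\text{in }B_2.
\end{equation}
Then, for every $\theta>0$,
\[
\big|\{x\in B_1:\ w_{(|S|)}(x)<c_\theta\}\big|\leq\theta .
\]
\end{theorem}

Constant vectors solve $Lw=0$. We may therefore replace $w$ by $w+\varepsilon\mathbf 1_I$ and let $\varepsilon\downarrow0$ at the end. So we assume in this section that $w$ is bounded below by a positive constant.

\subsection{Sketch of the proof}

We argue by induction on the rank $j$. Suppose that the $j-1$ largest components are at least of order $r^{2-d}$ at every scale $r$, while the $j$-th is very small at scale $1$. A barrier $\kappa r^{2-d}$ then separates high components from low ones, and the low components carry little flux out of $B_1$.

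The coupling moves mass only from high to low values. Hence the flux of the low components should stay small at smaller scales, for as long as the separation lasts. With a small flux they cannot rise to the barrier, so the separation lasts down to the scale $\delta$. This is incompatible with the source.

The difficulty is that the barrier changes from one scale to the next. Each change produces an error, and the number of scales is unbounded. Lemma \ref{lem_flux} absorbs each error into the flux gained at the neighbouring scales.

\subsection{Monotone test functions}

All that we use about the coupling in the proof of Theorem \ref{thm_decay} is contained in part (i) of the next lemma.

\begin{lemma}\label{lem_sign}
Let $u,v\in\mathbb R^m$.

(i) If $F$ is nondecreasing and $F(u):=(F(u^i))_{i\in I}$, then $J_x(u,F(u))\geq0$.

(ii) $|J_x(u,v)|\leq2m\,J_x(u,u)^{1/2}J_x(v,v)^{1/2}$.
\end{lemma}

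\begin{proof}
By (\ref{balance}), for any function $g$,
\begin{equation}\label{cancel}
\sum_{i,k}q^{ik}\big(g(u^i)-g(u^k)\big)=0.
\end{equation}
If $g$ is a primitive of $F$, convexity gives $(u^i-u^k)F(u^i)\geq g(u^i)-g(u^k)$. This proves (i). Taking $g(s)=s^2$ shows that $J_x(u,u)=\frac12\sum q^{ik}(u^i-u^k)^2$.

A balanced matrix is a nonnegative combination of simple oriented cycles. For one such cycle $\mathcal C$ through a vertex $i_0$,
\[
\Big|\sum_{(i,k)\in\mathcal C}(u^i-u^k)v^i\Big|=\Big|\sum_{\mathcal C}(u^i-u^k)(v^i-v^{i_0})\Big|
\leq\sum_{\mathcal C}|u^i-u^k|\sum_{\mathcal C}|v^i-v^k|.
\]
Each cycle has at most $m$ edges, so (ii) follows from the Cauchy--Schwarz inequality.
\end{proof}

For a bounded function $F$ and a compactly supported Lipschitz function $\varphi$, define the \emph{flux}
\[
\mu(F,\varphi):=\sum_i\int F(w^i)\,A^i\nabla w^i\cdot\nabla\varphi .
\]
It is linear in $F$ and in $\varphi$. Suppose that $-Lw\geq f\geq0$, that $F\geq0$ is Lipschitz and nonincreasing, and that $\varphi\geq0$. Testing with $\varphi F(w)$ and applying Lemma \ref{lem_sign}(i) to $-F$, we obtain
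\begin{equation}\label{flux}
\mu(F,\varphi)\geq\Lambda^{-1}\sum_i\int\varphi\,|F'(w^i)|\,|\nabla w^i|^2+\sum_i\int\varphi f^iF(w^i).
\end{equation}
In particular, for such $F$ the functional $\mu(F,\cdot)$ is positive, and hence monotone.

\subsection{A priori estimates}

The next lemma is Moser's logarithmic estimate. It holds in every dimension. Put $\Psi(s):=s-1-\log s\geq0$.

\begin{lemma}\label{lem_log}
If $w$ is bounded below by a positive constant and $-Lw\geq0$ in $B_{2r}$, then
\[
\int_{B_{3r/2}}\Big(\sum_i|\nabla\log w^i|^2+\sum_{i,k}q^{ik}\Psi(w^k/w^i)\Big)\leq Cr^{d-2}.
\]
\end{lemma}

\begin{proof}
Test with $(\zeta^2/w^i)_{i\in I}$, where $\zeta$ is a cutoff equal to $1$ on $B_{3r/2}$. By (\ref{cancel}) with $g=\log$, we have $J_x(w,1/w)=-\sum q^{ik}\Psi(w^k/w^i)$. The term containing $\nabla\zeta$ is absorbed by Young's inequality.
\end{proof}

Let $M_j(r)$ be the smallest median of $w_{(j)}$ on $B_r$. It is nonincreasing in $j$. Lemma \ref{lem_log}, Poincar\'e's inequality with medians and Chebyshev's inequality give, for $r\leq1$ and $s>0$,
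\begin{equation}\label{cheb}
\big|\{x\in B_r:\ |\log(w_{(j)}/M_j(r))|>s\}\big|\leq Cs^{-2}|B_r|.
\end{equation}
It follows that
\begin{equation}\label{doubling}
M_j(r/2)\leq CM_j(r).
\end{equation}
Next, let $0\leq F\leq1$ vanish on $[\tau,\infty)$, and let $\varphi$ be supported in $\overline B_{3/2}$. Writing $\nabla w^i=w^i\nabla\log w^i$ and using Lemma \ref{lem_log}, we get
\begin{equation}\label{smallflux}
|\mu(F,\varphi)|\leq C\|\nabla\varphi\|_\infty\Big(\sum_j\int_{\mathrm{supp}\,\varphi}w_{(j)}^2\,\chi_{\{w_{(j)}\leq\tau\}}\Big)^{1/2}.
\end{equation}

\subsection{Flux across a gap}

Let $d\geq3$ and $\kappa>0$. Set
\[
r_n:=2^{-n},\qquad\gamma:=2^{d-2},\qquad a_n:=\kappa\gamma^n=\kappa r_n^{2-d}.
\]
Let $F_n$ be the continuous function equal to $1$ on $[0,a_n]$, equal to $0$ on $[a_{n+1},\infty)$, and affine in between. Let $\eta_n(x)=\eta(|x|/r_n)$, where $\eta$ equals $1$ on $[0,\frac34]$, vanishes on $[1,\infty)$, and is affine in between. Define
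\[
\Phi_n:=\mu(F_n,\eta_n),\qquad
\Gamma_n:=\mu(F_n,\eta_n-\eta_{n+1}),\qquad
e_n:=\mu(F_{n+1}-F_n,\eta_{n+1}).
\]
By linearity and (\ref{flux}),
\begin{equation}\label{telescope}
0\leq\Gamma_n\leq\Phi_n,\qquad\Phi_{n+1}=\Phi_n-\Gamma_n+e_n.
\end{equation}
We say that $w$ is \emph{$N$-separated at scale $n$} if none of the medians $M_j(r_n)$, $j\in I$, lies in $(a_n/N,Na_n)$.

\begin{lemma}\label{lem_flux}
There is $N_0=N_0(d,m,\Lambda)>1$ with the following property. If $-Lw\geq0$ in $B_2$ and $w$ is $N$-separated at scale $n$ for some $N\geq N_0$, then
\[
\Phi_n\leq\frac{C\kappa}{\log N},\qquad |e_n|\leq\frac12(\Gamma_n+\Gamma_{n+1}).
\]
\end{lemma}

\begin{proof}
Replacing $w$ by $w(r_n\cdot)/a_n$ divides all the fluxes by $\kappa$. So we may take $n=0$ and $\kappa=1$. Put $\Gamma:=\Gamma_0+\Gamma_1$. For $k\geq0$ and $h_k:=2^{-k}/8$, consider the shrinking annuli and windows
\[
D_k:=\{\tfrac38-h_k<|x|<\tfrac12+h_k\},\qquad W_k:=(1-h_k,\ \gamma^2+h_k).
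\]
Every $D_k$ contains the support of $\nabla\eta_1$. On $D_0$ we have $\eta_0=1$ and $\eta_2=0$. Set
\[
X_k:=\sum_i|D_k\cap\{w^i\in W_k\}|,\qquad
E_k:=\sum_i\int_{D_k\cap\{w^i\in W_k\}}|\nabla w^i|^2,
\]
and $Y_k:=X_k+E_k$. These sequences are nonincreasing. Let $H_k$ be the continuous function equal to $1$ to the left of $W_k$, equal to $0$ to its right, and affine on $W_k$.

\emph{Step 1. Initial smallness.} Assume $N^{1/2}>2\gamma^2$. By (\ref{cheb}), outside a subset of $B_1$ of measure $C/\log^2N$, each $w_{(j)}$ is either at most $N^{-1/2}$ or at least $N^{1/2}$. Hence $X_0\leq C/\log^2N$. By (\ref{smallflux}) with $\tau=2\gamma^2$, both $\Phi_0$ and $\mu(H_0,\eta_0)$ are at most $C/\log N$. This proves the first assertion. Moreover, $E_0\leq C\mu(H_0,\eta_0)$ by (\ref{flux}). Thus $Y_0\leq C/\log N$, and we may assume $Y_0\leq1$.

\emph{Step 2. Recursive inequalities.} Let $0\leq\zeta_k\leq1$ equal $1$ on $D_{k+1}$ and vanish outside $D_k$. Let $0\leq\psi_k\leq1$ equal $1$ on $W_{k+1}$ and vanish outside $W_k$. We choose both with Lipschitz constant at most $C2^k$. The H\"older and Sobolev inequalities, applied to $\zeta_k\psi_k(w^i)$, give
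\begin{equation}\label{Xrec}
X_{k+1}\leq C4^kX_k^{2/d}Y_k\leq C4^kY_k^{1+2/d}.
\end{equation}
If $|H|\leq1$ vanishes outside $W_k$ and $\nabla\varphi$ vanishes a.e.\ outside $D_k$, then
\begin{equation}\label{CS}
|\mu(H,\varphi)|\leq\Lambda\|\nabla\varphi\|_\infty(X_kE_k)^{1/2}.
\end{equation}
By (\ref{flux}), $E_{k+1}\leq C\mu(H_k,\zeta_k)$. We decompose
\begin{align*}
\mu(H_k,\zeta_k)={}&\mu(F_0,\zeta_k(1-\eta_1))+\mu(F_1,\zeta_k\eta_1)\\
&+\mu(H_k-F_0,\zeta_k(1-\eta_1))+\mu(H_k-F_1,\zeta_k\eta_1).
\end{align*}
Since $\zeta_k(1-\eta_1)\leq\eta_0-\eta_1$ and $\zeta_k\eta_1\leq\eta_1-\eta_2$, monotonicity bounds the first line by $\Gamma$. Estimate (\ref{CS}) applies to the second line. Therefore
\begin{equation}\label{Erec}
E_{k+1}\leq C\Gamma+C2^k(X_kE_k)^{1/2}.
\end{equation}
Estimate (\ref{CS}) also applies to $e_0$, with any index $k$. By (\ref{Xrec}), we have $(X_{k+1}E_{k+1})^{1/2}\leq C2^kY_k^{1+1/d}$. Using (\ref{CS}) and (\ref{Erec}) with the index $k+1$, we find $C_1=C_1(d,m,\Lambda)$ such that, for all $k\geq0$,
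\begin{equation}\label{Yrec}
Y_{k+2}\leq C_1\Gamma+C_14^kY_k^{1+1/d},\qquad |e_0|\leq C_12^kY_k^{1+1/d}.
\end{equation}

\emph{Step 3. Iteration.} Take $N_0$ so large that $2C_1Y_0^{1/d}\leq4^{-2d}$. Let $K\leq\infty$ be the first even index with $Y_K\leq2C_1\Gamma$. If $k$ is even and $k+2<K$, then (\ref{Yrec}) gives $Y_{k+2}\leq2C_14^kY_k^{1+1/d}$. By induction,
\[
Y_k\leq4^{-dk}Y_0\quad\text{for all even }k<K.
\]
If $K=\infty$, letting $k\to\infty$ in (\ref{Yrec}) gives $e_0=0$. If $K<\infty$, then $2^KY_K^{1/d}\leq16Y_0^{1/d}$. This is trivial for $K=0$, and otherwise follows from $Y_K\leq Y_{K-2}$. Hence
\[
|e_0|\leq32C_1^2Y_0^{1/d}\,\Gamma,
\]
which is at most $\Gamma/2$ when $N_0$ is large.
\end{proof}

Suppose now that $w$ is $N_0$-separated at the scales $0,\dots,n-1$. Summing (\ref{telescope}), we get $\Phi_n\leq\Phi_0+\frac12(\Gamma_n-\Gamma_0)\leq\Phi_0+\frac12\Phi_n$. Thus
\begin{equation}\label{monotone}
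\Phi_n\leq2\Phi_0,
\end{equation}
regardless of the number of scales.

\subsection{Proof of Theorem \ref{thm_decay}}

Write $\delta=r_{n_*}$. For $0\leq n\leq n_*$, the function $r_n^{d-2}w(r_n\cdot)$ satisfies the hypotheses of the theorem, for the dilated system and with $\delta/r_n$ in place of $\delta$.

\emph{The scale of the source.} We claim that
\begin{equation}\label{base}
M_{|S|}(\delta)\geq c_0\gamma^{n_*}
\end{equation}
for some $c_0=c_0(d,m,\Lambda)>0$. By scaling, take $\delta=1$. Let $F$ decrease affinely from $1$ to $0$ on $[\tau,2\tau]$ and be constant on either side. Let $\varphi$ be a cutoff equal to $1$ on $B_1$ and supported in $\overline B_{3/2}$. By (\ref{flux}) and (\ref{smallflux}),
\[
\sum_{i\in S}|B_1\cap\{w^i\leq\tau\}|\leq\mu(F,\varphi)\leq C\tau.
\]
For small $\tau$ the right side is less than $|B_1|/2$, and (\ref{base}) follows.

\emph{Induction on the rank.} We prove, for $j=1,\dots,|S|$, that there is $c_j=c_j(d,m,\Lambda)\in(0,c_0]$ with
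\begin{equation}\label{rank}
M_j(r_n)\geq c_j\gamma^n,\quad0\leq n\leq n_*.
\end{equation}
Assume (\ref{rank}) for the rank $j-1$. For $j=1$ nothing is assumed. By scaling, it suffices to treat $n=0$.

Fix an integer $\ell\geq1$ with $\gamma^\ell\geq N_0$. Let $N\geq N_0$ be a large constant, to be chosen in terms of $(d,m,\Lambda)$, and put $\kappa:=c_{j-1}/N$. Suppose that
\begin{equation}\label{contra}
M_j(1)\leq\kappa/N.
\end{equation}
The medians of rank less than $j$ are at least $Na_n$ at every scale $n\leq n_*$. So $w$ is $N$-separated at scale $0$, and $\Phi_0\leq C\kappa/\log N$.

Let $n$ be the first index with $M_j(r_n)>\kappa\gamma^{n-\ell}$. By (\ref{base}), it exists and $n\leq n_*$. By (\ref{doubling}) and (\ref{contra}), we have $n\geq\ell+1$ if $N$ is large. At every scale before $n$, the function $w$ is $N_0$-separated. With $k:=n-1-\ell\geq0$, estimate (\ref{monotone}) therefore gives
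\begin{equation}\label{upperflux}
\Phi_k\leq C\kappa/\log N.
\end{equation}

On the other hand, $M_j(r_{n-1})\leq a_k$ and $M_j(r_n)>a_{k+1}$. So $g:=F_k(w_{(j)})$ equals $1$ on at least half of $B_{r_{n-1}}$, and vanishes on at least half of $B_{r_n}$. Moreover, $\eta_k=1$ on $B_{r_{n-1}}$ and $|F_k'|\leq1/a_k$. Poincar\'e's inequality and (\ref{flux}) yield
\[
c\,r_{n-1}^{d-2}\leq\int_{B_{r_{n-1}}}|\nabla g|^2
\leq\frac1{a_k}\sum_i\int\eta_k|F_k'(w^i)||\nabla w^i|^2\leq\frac{\Lambda\Phi_k}{a_k}.
\]
That is, $\Phi_k\geq c\kappa\gamma^{-\ell}$, which contradicts (\ref{upperflux}) for large $N$. Hence (\ref{contra}) is false, and (\ref{rank}) holds with $c_j=c_{j-1}/N^2$.

The theorem follows from (\ref{rank}) with $j=|S|$ and $n=0$, together with (\ref{cheb}). \endproof

\section{Heat kernel of balanced systems}

In this section the rates are bounded on $\mathbb R^d$, but no constant depends on their bound. The form $\mathcal E$ on $H^1(\mathbb R^d;\mathbb R^m)$ is closed. By Lemma \ref{lem_sign}(ii), it satisfies the sector condition
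\[
|\mathcal E(u,v)|\leq C\,\mathcal E(u,u)^{1/2}\mathcal E(v,v)^{1/2}.
\]
It therefore generates a semigroup $P_t$ on $L^2$, which extends to a holomorphic contraction semigroup on an open sector $\Sigma$ around $(0,\infty)$. The sector depends only on $(m,\Lambda)$; see \cite[Chapter 1]{Ouhabaz}. Lemma \ref{lem_sign}(i), with $F(s)=\min\{s,0\}$ and $F(s)=(s-1)^+$, shows that $P_t$ and $P_t^*$ preserve positivity and contract $L^\infty$.

\begin{lemma}\label{lem_upper}
The semigroup has a nonnegative matrix kernel $p_t(x,y)$, continuous in $(t,x,y)\in(0,\infty)\times\mathbb R^d\times\mathbb R^d$, and
\begin{equation}\label{upper}
p_t^{ik}(x,y)\leq Ct^{-d/2}e^{-c|x-y|^2/t},\quad i,k\in I.
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app}. For a nonnegative $m\times m$ matrix $M$, we write $M\succeq a$ if there is a permutation $\sigma$ with $M^{i\sigma(i)}\geq a$ for all $i$. We use two elementary rules. If $M\succeq a$ and $M'\succeq a'$, then $MM'\succeq aa'$. If $M(z)\geq0$ everywhere and $M(z)\succeq a$ on a set of measure $\nu$, then $\int M(z)\,dz\succeq a\nu/m!$.

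\begin{theorem}\label{thm_kernel}
Let $d\geq1$. For all $t>0$ and $x,y\in\mathbb R^d$,
\[
p_t(x,y)\succeq c\,t^{-d/2}e^{-C|x-y|^2/t}.
\]
In particular, every row sum and every column sum of $p_t(x,y)$ lies between $ct^{-d/2}e^{-C|x-y|^2/t}$ and $Ct^{-d/2}e^{-c|x-y|^2/t}$.
\end{theorem}

\begin{proof}
If $d\leq2$, add two variables and the Laplacian in those variables. This multiplies the kernel by a Gaussian kernel, so we may assume $d\geq3$. Put $G(x,z):=\int_0^\infty p_t(x,z)\,dt$, and let $\theta>0$.

\emph{Step 1. The Green matrix.} Let $f=\delta^{-d}\chi_{B_\delta}\mathbf 1_S$. The function $w_{\delta,T}=\int_0^TP_t^*f\,dt$ solves $-L^*w_{\delta,T}=f-P_T^*f$, and
\[
\Lambda^{-1}\|\nabla w_{\delta,T}\|_2^2\leq\int f\cdot w_{\delta,T}.
\]
By (\ref{upper}), $w_{\delta,T}$ is bounded uniformly in $T$, and $P_T^*f\to0$ uniformly. So the limit $w_\delta$ as $T\to\infty$ lies in $H^1_{loc}$ and solves $-L^*w_\delta=f$. For $z\neq0$, continuity and (\ref{upper}) give
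\[
w_\delta^k(z)\longrightarrow|B_1|\sum_{i\in S}G^{ik}(0,z)\quad\text{as }\delta\to0.
\]
Apply Theorem \ref{thm_decay} to $L^*$ for every nonempty $S$, with $2^{-m}\theta$ in place of $\theta$, and use Fatou's lemma. For all $z\in B_1$ outside a set of measure $\theta$, we obtain the following: for every $S$, at least $|S|$ columns $k$ satisfy $\max_{i\in S}G^{ik}(0,z)\geq c_\theta$. By Hall's marriage theorem \cite{Hall}, $G(0,z)\succeq c_\theta$ for these $z$.

\emph{Step 2. From the time integral to most times.} Discard also a ball of measure $\theta$ around $0$. Fix a remaining $z$, with its permutation $\sigma$, and put $h(t):=p_t^{i\sigma(i)}(0,z)$. By (\ref{upper}), there is $\varepsilon=\varepsilon_\theta\in(0,\frac13)$ such that the times outside $[\varepsilon,1/\varepsilon]$ contribute at most $c_\theta/2$ to $\int_0^\infty h$. Hence
\begin{equation}\label{notsmall}
\max_{[\varepsilon,1/\varepsilon]}|h|\geq\varepsilon c_\theta/2.
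\end{equation}
Writing $P_t=P_{\varepsilon/4}P_{t-\varepsilon/2}P_{\varepsilon/4}$ shows that $h$ extends holomorphically to $\frac\varepsilon2+\Sigma$, with $|h|\leq C\varepsilon^{-d/2}$.

By Montel's theorem, the holomorphic functions with this bound and with (\ref{notsmall}) form a compact family, which does not contain $0$. So there is $c'_\theta>0$ such that every member satisfies
\[
\big|\{s\in[\tfrac13,\tfrac23]:\ |h(s)|<c'_\theta\}\big|\leq\theta.
\]
Indeed, otherwise a limit of members would vanish on a set of positive measure, and hence identically.

After a translation, we conclude that $p_s(x,z)\succeq c'_\theta$ for all $(s,z)\in[\frac13,\frac23]\times B_1(x)$ outside a set of measure $C\theta$. The same argument for $L^*$ gives $p_{1-s}(z,y)\succeq c'_\theta$ on $[\frac13,\frac23]\times B_1(y)$ outside a set of measure $C\theta$.

\emph{Step 3. Chaining.} Let $|x-y|\leq1$. Then $|B_1(x)\cap B_1(y)|\geq c$, and we fix $\theta$ so small that both bounds of Step 2 hold on a set of measure at least $c$. The two rules for $\succeq$ give
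\[
p_1(x,y)=3\int_{1/3}^{2/3}\!\int p_s(x,z)p_{1-s}(z,y)\,dz\,ds\succeq c.
\]
By scaling, $p_\tau(x,y)\succeq c\tau^{-d/2}$ whenever $|x-y|\leq\sqrt\tau$.

In general, let $n$ be the least positive integer with $n\geq9|x-y|^2/t$, and put $\tau=t/n$. Divide the segment $[x,y]$ into $n$ equal parts. In the Chapman--Kolmogorov formula, restrict each intermediate point to the ball of radius $\sqrt\tau/3$ around the corresponding division point. This gives
\[
p_t(x,y)\succeq(c\tau^{-d/2})^n(c\tau^{d/2})^{n-1}/m!\geq c^nt^{-d/2},
\]
which is the assertion.
\end{proof}

\begin{remark}
The $i$-th row sum of $p_t(x,y)$ is the density at $y$ of the position of the switching diffusion started from $x$ in regime $i$. For $d\geq3$, integration in time gives $G(x,y)\succeq c|x-y|^{2-d}$ and $G^{ik}(x,y)\leq C|x-y|^{2-d}$.
\end{remark}

\section{Application to Harnack inequalities}

We return to locally bounded rates. Weak solutions and supersolutions of $\partial_tu=Lu$ are taken in $L^2_{loc}(H^1_{loc})$ and are assumed continuous. This is no restriction for weak solutions in the usual energy class. They are locally bounded by the argument in Step 3 below, and then each component solves a scalar equation with a locally bounded right side. Put
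\[
Q:=(0,4r^2)\times B_{2r},\qquad Q^-:=(r^2,2r^2)\times B_r,\qquad Q^+:=(3r^2,4r^2)\times B_r.
\]

\begin{theorem}\label{thm_harnack}
Let $d\geq1$ and $r>0$.

(i) If $u\geq0$ and $\partial_tu\geq Lu$ in $Q$, then for every $j\in I$ and $s\in(0,2r^2]$,
\[
r^{-d}\int_{B_{3r/2}}u_{(j)}(s,y)\,dy\leq C\inf_{Q^+}u_{(j)}.
\]

(ii) If $u\geq0$ and $\partial_tu=Lu$ in $Q$, then
\[
\sup_{Q^-}\sum_{i\in I}u^i\leq C\inf_{Q^+}\sum_{i\in I}u^i.
\]
In particular, if $u\geq0$ and $Lu=0$ in $B_{2r}$, then $\sup_{B_r}\sum_iu^i\leq C\inf_{B_r}\sum_iu^i$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm_harnack}}

We proceed in three steps.

\emph{Step 1. A local lower bound.} We claim that there is $R=R(d,m,\Lambda)\geq3$ such that every nonnegative supersolution in a neighbourhood of $[0,1]\times\overline B_R$ satisfies
\begin{equation}\label{onestep}
u_{(j)}(1,0)\geq cK,\qquad K:=\int_{B_1}u_{(j)}(0,y)\,dy.
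\end{equation}
Set the rates to zero outside $B_R$, so that Section 3 applies. Let
\[
f^i:=\min\{u^i(0,\cdot),u_{(j)}(0,\cdot)\}\chi_{B_1},\qquad v(t,\cdot):=P_tf.
\]
Since $\|f\|_1\leq mK$, estimate (\ref{upper}) gives $v^i\leq\varepsilon_RK$ for $t\leq1$ and $|x|\geq R-1$, where $\varepsilon_R\to0$ as $R\to\infty$. The function $((v^i-u^i-\varepsilon_RK)^+)_{i\in I}$ vanishes at $t=0$ and near $\partial B_R$. Use it as a test function for $v-u$. The coupling term is nonnegative by Lemma \ref{lem_sign}(i), so
\[
u^i\geq v^i-\varepsilon_RK\quad\text{on }[0,1]\times B_R.
\]

For each $y\in B_1$, at least $j$ entries of $f(y)$ equal $u_{(j)}(0,y)$. By Theorem \ref{thm_kernel}, at least $j$ entries of $p_1(0,y)f(y)$ are then at least $cu_{(j)}(0,y)$. There are at most $2^m$ possible sets of entries, so integration in $y$ gives $v_{(j)}(1,0)\geq c2^{-m}K$. The claim follows for large $R$.

\emph{Step 2. Proof of (i).} Take $r=1$, $(t,x)\in Q^+$ and $s\in(0,2]$. Fix an integer $n\geq(9R)^2$, and put $\rho=\sqrt{(t-s)/n}$. Then $\rho\geq n^{-1/2}$ and $R\rho<\frac14$. Apply (\ref{onestep}) at scale $\rho$, $n$ times, to get
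\[
u_{(j)}(t,x)\geq(c\rho^{-d})^n\int u_{(j)}(s,z_n)\,dz_1\cdots dz_n.
\]
The integral is over chains with $z_0=x$, $|z_l-z_{l-1}|<\rho$ and $z_1,\dots,z_{n-1}\in B_{7/4}$. For $z_n\in B_{3/2}$, these include all chains that stay within $\rho/3$ of the equally spaced points of $[x,z_n]$. This proves (i).

\emph{Step 3. Proof of (ii).} Let $\varphi$ be a cutoff vanishing near the parabolic boundary, and let $\lambda\geq0$. Test the system with $(\varphi^2(u^i-\lambda)^+)_{i\in I}$, and drop the coupling term by Lemma \ref{lem_sign}(i). For $v:=u_{(1)}$ and $v_\lambda:=(v-\lambda)^+$ we have $v_\lambda^2\leq\sum_i((u^i-\lambda)^+)^2\leq mv_\lambda^2$. Hence
\begin{equation}\label{energy}
\sup_t\int\varphi^2v_\lambda^2+\iint\varphi^2|\nabla v_\lambda|^2
\leq C\iint\big(|\nabla\varphi|^2+|\varphi\,\partial_t\varphi|\big)v_\lambda^2.
\end{equation}
De Giorgi's local boundedness theorem (see \cite[Chapter II]{LSU}) states that a function satisfying (\ref{energy}) for all such $\lambda$ and $\varphi$ is bounded on a cylinder by its $L^2$ norm on a larger one. The usual interpolation on nested cylinders replaces $L^2$ by $L^1$. For $r=1$, this reads
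\[
\sup_{Q^-}v\leq C\int_{1/2}^2\int_{B_{3/2}}v.
\]
We combine it with (i) for $j=1$. Since $u_{(1)}\leq\sum_iu^i\leq mu_{(1)}$, assertion (ii) follows. \endproof

\subsection{Irreducible systems and a Liouville theorem}

Under irreducibility, we obtain the classical componentwise form of the inequality, now without an upper bound on the rates.

\begin{corollary}
Let $\theta\in(0,1)$. Join $i$ to $k$ if $|B_r\cap\{r^2q^{ik}\geq\theta\}|\geq\theta|B_r|$, and suppose that the resulting undirected graph on $I$ is connected. If $u\geq0$ and $Lu=0$ in $B_{2r}$, then
\[
\max_i\sup_{B_r}u^i\leq C_\theta\min_i\inf_{B_r}u^i.
\]
\end{corollary}

\begin{proof}
Take $r=1$. After adding a small constant, we may apply Lemma \ref{lem_log}. If $i$ is joined to $k$, it gives $|\log(u^k/u^i)|\leq C_\theta$ on a subset of $B_1$ of measure at least $\theta|B_1|/2$. By Poincar\'e's inequality and connectedness,
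\[
\big\langle\log u_{(1)}-\log u_{(m)}\big\rangle\leq C_\theta,
\]
where $\langle\cdot\rangle$ is the mean over $B_1$. Theorem \ref{thm_harnack} and Jensen's inequality then give
\[
\sup_{B_1}u_{(1)}\leq Ce^{\langle\log u_{(1)}\rangle}\leq C_\theta e^{\langle\log u_{(m)}\rangle}
\leq C_\theta\langle u_{(m)}\rangle\leq C_\theta\inf_{B_1}u_{(m)}.
\]
\end{proof}

\begin{corollary}
Every nonnegative solution of $Lu=0$ in $\mathbb R^d$ is bounded. The bounded solutions form a space of dimension at most $m$, with equality when $q=0$.
\end{corollary}

\begin{proof}
The first assertion follows by letting $r\to\infty$ in Theorem \ref{thm_harnack}(ii).

Let $u$ be a bounded solution, $M:=\sup u_{(1)}$ and $v:=M\mathbf 1_I-u\geq0$. Denote by $\langle\cdot\rangle_r$ the mean over $B_r$. Since $\inf v_{(m)}=0$, Theorem \ref{thm_harnack}(i) gives $\langle v_{(m)}\rangle_r\to0$ as $r\to\infty$.

Given small $\varepsilon>0$ and large $r$, some $v^k$ is therefore at most $\varepsilon$ on a fraction $1/(2m)$ of $B_r$. By Lemma \ref{lem_log} and Poincar\'e's inequality, $\langle\log^2(1+v^k/\varepsilon)\rangle_r\leq C$. So $v^k\leq\sqrt\varepsilon$ outside a fraction $C/\log^2\varepsilon$ of $B_r$. As $v$ is bounded, we conclude that
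\begin{equation}\label{limit}
\lim_{r\to\infty}\max_k\langle u^k\rangle_r=\sup u_{(1)}.
\end{equation}

Take any finite dimensional space of bounded solutions. Choose radii $r_l\to\infty$ along which the means of all its elements converge. By (\ref{limit}), applied to $u$ and to $-u$, the linear map $u\mapsto\lim_l\langle u\rangle_{r_l}\in\mathbb R^m$ is injective. When $q=0$, the constant vectors give $m$ independent solutions.
\end{proof}

\section{Sharpness of the results}

We first explain why the estimates cannot be stated for individual components, and why they come without H\"older continuity.

\begin{remark}\label{rem_holder}
Let $d\geq3$, $m=2$, $A^1=\mathrm{Id}$ and $A^2=2\,\mathrm{Id}$. The function $v=1-\frac12(1+|x|^2)^{(2-d)/2}$ is positive and strictly subharmonic. Put
\[
q^{12}=q^{21}=\frac{2\Delta v}{3v},\qquad u^1=\frac{1+2v}3,\qquad u^2=\frac{1-v}3.
\]
Then $u>0$ and $Lu=0$ in $\mathbb R^d$. The component $u^2$ tends to $0$ at infinity, and the sum $u^1+u^2=(2+v)/3$ is bounded and nonconstant. Consider the dilations $u(r\cdot)$ with $r\to\infty$. Their second components satisfy no uniform Harnack inequality on $B_1$, and their sums are not equicontinuous at $0$.
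\end{remark}

Next, approximate balance does not suffice.

\begin{proposition}
Let $K>1$ and $\Lambda>1$. There is a system with $d=1$, $m=2$ and bounded periodic coefficients, satisfying Assumption \ref{ass_A} and $K^{-1}\leq q^{12}/q^{21}\leq K$, which has a positive entire solution comparable to $e^x$. By dilation, the elliptic Harnack inequality for the sum has no uniform constant in this class.
\end{proposition}

\begin{proof}
Let $n$ be large, $\phi(x)=\cos nx$ and $a=\pi/(K-1)$. Put
\begin{gather*}
u^1=e^x(1+n^{-2}\phi),\qquad u^2=e^x(1-n^{-2}\phi),\\
g^1=a(K\phi^+-\phi^-),\qquad g^2=a(K\phi^--\phi^+).
\end{gather*}
Each $g^i$ has period $2\pi/n$ and mean $1$. Integration by parts gives $\int_{-\infty}^xe^yg^i(y)\,dy=e^x(1+O(1/n))$, and also $(u^i)'=e^x(1+O(1/n))$. So
\[
A^i(x):=\frac1{(u^i)'(x)}\int_{-\infty}^xe^yg^i(y)\,dy
\]
is periodic and equals $1+O(1/n)$. Set $(q^{12},q^{21})=\frac12an^2(K,1)$ where $\phi>0$, and $(q^{12},q^{21})=\frac12an^2(1,K)$ elsewhere. Since $(A^i(u^i)')'=e^xg^i$ and $u^1-u^2=2n^{-2}e^x\phi$, we have $Lu=0$.
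\end{proof}

Moser's scalar inequality allows time dependent coefficients. Theorem \ref{thm_harnack} does not, even for symmetric rates and constant diffusion coefficients.

\begin{proposition}
Let $d=1$, $m=2$, $A^1=2$ and $A^2=1$. For each $\varepsilon>0$, there are a bounded rate $q^{12}=q^{21}=q(t,x)\geq0$ and a nonnegative solution of $\partial_tu=Lu$ such that $u=(1,0)$ for $t\leq\frac13$, while $(u^1+u^2)(1,0)<\varepsilon$.
\end{proposition}

\begin{proof}
For $n\geq1$ and $\lambda>1$, put $t_l=\frac12\lambda^{l-n}$, $1\leq l\leq n$. Let $X$ start at $0$ and move with generator $A^{\alpha}\partial_x^2$, where $\alpha$ is the current regime. At time $t_l$, if $|X_{t_l}|>R\sqrt{t_l}$, replace the regime by a uniform choice from $\{1,2\}$. Make no other switches.

Let $\pi_i$ be the probability that a centred Gaussian variable of variance $2A^i$ exceeds $R$ in absolute value. As $\lambda\to\infty$, we have $X_{t_{l-1}}/\sqrt{t_l}\to0$ in probability. So the sequence of regimes converges in law to the Markov chain that leaves state $i$ with probability $\pi_i/2$ at each step. Its stationary probability of state $1$ is $\pi_2/(\pi_1+\pi_2)$, which tends to $0$ as $R\to\infty$. Choosing $R$, then $n$, then $\lambda$, we arrange that $\mathbb P(\alpha_1=1)<\varepsilon/4$ for both initial regimes.

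Now replace the update at $t_l$ by symmetric switching at rate $h^{-2}$ on $[t_l,t_l+h]\times\{|x|>R\sqrt{t_l}\}$. As $h\to0$, the law of $\alpha_1$ converges to the previous one, because $|X_{t_l}|\neq R\sqrt{t_l}$ almost surely. Fix a small $h$ for which $\mathbb P(\alpha_1=1)<\varepsilon/2$ for both initial regimes. Then
\[
u^i(t,x):=\mathbb P\big(\alpha_1=1\,\big|\,X_{1-t}=x,\ \alpha_{1-t}=i\big)
\]
solves the system with the time reversed rate, and it has the stated properties.
\end{proof}

\section{Conclusions}

For time independent systems in divergence form with balanced coupling, the Harnack inequality and the Gaussian bounds hold with constants independent of the coupling, once the components are summed or matched by a permutation. The examples show that neither balance nor time independence can simply be dropped. We have not determined the optimal dependence of the constants on the number of regimes, and our method does not apply to operators in nondivergence form.

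\appendix
\section{Proof of Lemma \ref{lem_upper}}\label{app}

We follow \cite{Davies,FS}. All norms are taken on $\mathbb R^d\times I$. Let $\phi$ be a bounded scalar function with $|\nabla\phi|\leq\beta$. For $0\leq f\in L^2\cap L^\infty$, put $f_t=e^{-\phi}P_t(e^\phi f)$. The weight is the same in all regimes, so for $p\geq2$,
\[
J_x(e^\phi f_t,e^{-\phi}f_t^{p-1})=J_x(f_t,f_t^{p-1})\geq0
\]
by Lemma \ref{lem_sign}(i). Assumption \ref{ass_A} and Young's inequality then give
\begin{equation}\label{Lp}
\frac d{dt}\|f_t\|_p^p=-p\,\mathcal E(e^\phi f_t,e^{-\phi}f_t^{p-1})
\leq-c\|\nabla f_t^{p/2}\|_2^2+Cp^2\beta^2\|f_t\|_p^p.
\end{equation}

Suppose first that $\beta^2t\leq1$. Put $p_n=2^{n+1}$, $t_n=t(1-4^{-n})$ and $\tau_n=t_{n+1}-t_n=3t/p_n^2$. By (\ref{Lp}) with $p=p_n$, we have $\|f_s\|_{p_n}^{p_n}\leq C\|f_{t_n}\|_{p_n}^{p_n}$ on $[t_n,t_{n+1}]$. Now use (\ref{Lp}) with $p=p_{n+1}$ on this interval, together with Nash's inequality
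\[
\|g\|_2^{2+4/d}\leq C\|\nabla g\|_2^2\|g\|_1^{4/d},\qquad g=f_s^{p_n}.
\]
Integrating the resulting differential inequality, we obtain
\[
\|f_{t_{n+1}}\|_{p_{n+1}}\leq(C\tau_n^{-d/2})^{1/p_{n+1}}\|f_{t_n}\|_{p_n}.
\]
Since $\sum_{n\geq0}1/p_{n+1}=\frac12$, it follows that $\|f_t\|_\infty\leq Ct^{-d/4}\|f\|_2$.

For general $t$, apply this estimate on the final interval of length $\min\{t,\beta^{-2}\}$, and apply (\ref{Lp}) with $p=2$ before it. This gives $\|f_t\|_\infty\leq Ct^{-d/4}e^{C\beta^2t}\|f\|_2$. The adjoint satisfies the same bound, so $P_t$ has a kernel with
\[
0\leq p_t^{ik}(x,y)\leq Ct^{-d/2}e^{\phi(x)-\phi(y)+C\beta^2t}.
\]

The rates are bounded. Hence, for positive times, each component of $P_tf$ and of $P_t^*f$ solves a scalar uniformly parabolic equation with a bounded right side. The De Giorgi--Nash theorem \cite[Chapter III]{LSU} gives local H\"older bounds in terms of $\|f\|_1$, so the kernel has a continuous version. These bounds depend on $q$, but they are used only qualitatively. Finally, take $\phi=\beta\min\{|\cdot-x|,|x-y|\}$ and optimize in $\beta$ to obtain (\ref{upper}). \endproof

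\end{document}
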